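\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\hat{\widehat}
\renewcommand\tilde{\widetilde}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\CC{\mathcal C}
\newcommand\NN{\mathcal N}
\newcommand\RR{\mathcal R}
\newcommand\DD{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\QQ{\mathcal Q}
\newcommand\ff{\mathbf f}
\newcommand\bd{\mathbf d}
\newcommand\bk{\mathbf k}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\DeclareMathOperator{\Odd}{Odd}

\title[Blow-up for the MG equation]{Finite time blow-up for the magneto-geostrophic equation with supercritical diffusion}
\author{Claude}
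\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth solutions of the magneto-geostrophic equation on $\T^3$, with diffusion $(-\Delta)^\gamma$, can become singular in finite time for every $\gamma<3/4$. The solution starts from rest, the source is $C^\infty$ in space and time up to and including the singular time, and the velocity becomes unbounded. In particular, global regularity fails in the range $1/2<\gamma<3/4$, where the equation is locally well-posed. In this range we also determine how much H\"older regularity is needed to prevent blow-up: in the anisotropic scale dictated by the constitutive law, the threshold exponent is $3-4\gamma$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about an active scalar equation is how much diffusion it takes to keep its solutions smooth. We study this question for the magneto-geostrophic (MG) equation
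\begin{align}\label{eq:MG}
\partial_t\theta+(u\cdot\nabla)\theta+\kappa(-\Delta)^\gamma\theta=S,\qquad u=M[\theta],
\end{align}
on $\T^3=(\R/2\pi\Z)^3$. Here $\theta$ is the buoyancy, $S$ is a smooth source, and $M$ is the Fourier multiplier with symbol
\begin{align}\label{eq:symbol}
\hat M(k)=\frac{1}{D(k)}\begin{pmatrix}k_2k_3|k|^2-\alpha k_1k_2^2k_3\\ -k_1k_3|k|^2-\alpha k_2^3k_3\\ \alpha k_2^2(k_1^2+k_2^2)\end{pmatrix},\qquad D(k)=k_3^2|k|^2+\alpha^2k_2^4 .
\end{align}
The Elsasser number $\alpha>0$ compares the Lorentz force with the Coriolis force. The model requires $\theta$ to have zero vertical mean. We ensure this by working with real functions that are odd in $x_3$, which we simply call \emph{odd}. The equation respects this symmetry.

In Theorem~\ref{thm:blowup} we prove that for every $\gamma<3/4$, $\kappa\ge0$ and $T>0$ there is a source $S\in C^\infty([0,T]\times\T^3)$ for which \eqref{eq:MG} has a solution that vanishes at time $0$, is smooth on $[0,T)$, and satisfies
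\begin{align*}
\lim_{t\to T}\|u(t)\|_{L^\infty}=\lim_{t\to T}\|\nabla\theta(t)\|_{L^\infty}=\infty .
\end{align*}
The buoyancy itself remains H\"older continuous. For $0<\beta<1$, let $\CC^\beta$ be the space of functions that are H\"older continuous of exponent $\beta$ with respect to the distance
\begin{align*}
|x_1-x_1'|^{1/2}+|x_2-x_2'|+|x_3-x_3'| .
\end{align*}
The singular solution may be taken bounded in $\CC^\beta$ for any prescribed $\beta<\min\{1,3-4\gamma\}$. In Theorem~\ref{thm:criterion} we show that this is optimal: when $\kappa>0$ and $\gamma>1/2$, a solution that is bounded in $\CC^\beta$ with $\beta>\max\{0,3-4\gamma\}$ stays smooth.

The MG equation comes from the model of Moffatt and Loper \cite{Moffatt,MoffattLoper} for buoyancy driven motion in the liquid core of the Earth. Its symbol is even and divergence free, and it grows like $|k|$ along curved regions of frequency space. Friedlander and Vicol \cite{FV,FVhigher} established global regularity for $\gamma=1$, by adapting the De Giorgi argument of Caffarelli and Vasseur \cite{CV} to drifts in $L^\infty_tBMO^{-1}_x$ (see also \cite{SSSZ}). For $\kappa=0$ the equation is ill-posed in Sobolev spaces \cite{FVill}. Friedlander, Rusin, and Vicol \cite{FRV} then considered the supercritical range $\gamma<1$. They found that the problem is ill-posed for $\gamma<1/2$, that it is locally well-posed for $\gamma>1/2$, and that in the latter case the solution is global if the datum and the source are small. Global solutions also exist for data and sources whose Fourier support lies in a suitable plane. We refer to the survey \cite{FRVsurvey}, and to \cite{FS,Lear} for the viscous and non-diffusive models. These works leave open whether large smooth solutions can break down. To our knowledge, Theorem~\ref{thm:blowup} is the first blow-up result for the MG equation in the range where it is well-posed.

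The exponent $3-4\gamma$ can be read off from the symbol. Where $k_2^2$ is comparable to $k_1k_3$ and $|k_3|\ll|k_1|$, we have
\begin{align}\label{eq:heur}
\hat M_2\approx-\frac{k_1^2}{\alpha k_2^2}\,\frac{s}{1+s^2},\qquad k_3\hat M_1\approx k_2\,\frac{s^2}{1+s^2},\qquad\text{with } s=\frac{k_1k_3}{\alpha k_2^2}.
\end{align}
A background with horizontal gradient $G=\partial_2\theta$ amplifies a wave of frequency $k$ at the rate $-G\hat M_2(k)$. A wave of amplitude $\lambda^{-\beta}$ and frequency roughly $(\lambda^2,\lambda,1)$ provides $G\approx\lambda^{1-\beta}$. It thus amplifies a slightly shorter wave of the same shape at a rate close to $\lambda^{3-\beta}$, against a damping of order $\lambda^{4\gamma}$. By comparison, for a constitutive law of order zero the growth rate is at most the size of the gradient, and the same count stops at $\gamma=1/2$.

The main obstacle to iterating this mechanism is the thermal wind. The gradient $G$ comes with a vertical shear $\Sigma=\partial_3u_1$, which tilts the new wave. Its parameter $s$ then decreases linearly in time, its amplitude is proportional to $(1+s^2)^{-G/2\Sigma}$, and its growth ends at $s=0$. In geostrophic balance $\Sigma\approx G$, so the amplification is only algebraic. This is not enough, because a smooth source can only seed waves that are smaller than every power of their frequency. However, by the second formula in \eqref{eq:heur}, a wave produces gradient and shear in the ratio $\Sigma/G\approx s^2/(1+s^2)$, and this ratio is small precisely when the wave is near the end of its growth. We arrange for all the waves to reach that stage at the same time $T$. Each one then offers its successor a gradient that is almost free of shear, and the successor grows by a factor $\exp(cG/\Sigma)$.

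The idea of building a singularity from layers, each amplified by the previous ones and corrected until the residual is a smooth force, is due to C\'ordoba and Mart\'inez-Zoroa. Their work \cite{CMZ} on the inviscid incompressible porous media (IPM) equation is the closest precedent for our proof. Alp\"oge, Buckmaster, and Coiculescu \cite{ABC} made the IPM force smooth in time as well, and we borrow from them the use of Fourier truncation to avoid a loss of derivatives. Blow-up for the unforced inviscid IPM equation has since been obtained in \cite{Dai,Zheng}. Among dissipative equations, forced blow-up was proved for the hypodissipative Navier--Stokes equations in \cite{CMZZ}, and was announced by OpenAI for the Navier--Stokes equations with a smooth force (see \cite{LeiRen}). Waves with a time dependent wave vector are a classical tool in stability theory \cite{CraikCriminale,FVishik}. What is new here is the cascade along the region where the MG symbol is unbounded, and the suppression of the thermal wind that makes it possible. As in \cite{ABC,CMZ}, our source depends on time and is constructed together with the solution. We make no claim about blow-up with $S=0$.

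{\bf Organization of the paper.} In Section~\ref{sec:step} we add one amplified wave to a given background, at the cost of a very small change in the source. In Section~\ref{sec:blowup} we iterate this step and obtain the singular solution. In Section~\ref{sec:criterion} we prove the matching regularity criterion. The Appendix contains two estimates from Fourier analysis.

\section{Amplification of a wave by a smooth background}\label{sec:step}

Denote the left side of \eqref{eq:MG} by
\begin{align*}
\NN(\theta)=\partial_t\theta+M[\theta]\cdot\nabla\theta+\kappa(-\Delta)^\gamma\theta .
\end{align*}
In this section the singular time is $t=0$. We fix $\alpha>0$, $\kappa\ge0$, $0<\gamma<3/4$, and $0<\beta<\min\{1,3-4\gamma\}$. With $\gamma_*=\max\{\gamma,1/2\}$ we have $4\gamma_*-2<1-\beta$. Hence there is an integer $p\ge12$ such that $b=1+10/p\in(1,2)$ satisfies $b(4\gamma_*-2)<1-\beta$. Let $\varepsilon>0$ be any number with
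\begin{align}\label{eq:eps}
10\varepsilon\le(b-1)\min\{\beta,1-\beta\},\qquad 3\varepsilon\le1-\beta-b(4\gamma_*-2).
\end{align}
To a large number $\lambda$ we associate
\begin{align*}
g=\lambda^{1-\beta},\qquad \mu=\lambda^\varepsilon,\qquad h=\mu^{-1/p}.
\end{align*}
The same quantities for $\lambda_+=\lambda^b$ are denoted by $g_+,\mu_+,h_+$. Writing $L=\lambda_+/\lambda$, we have
\begin{align}\label{eq:basic}
\mu_+=\mu h^{-10},\quad h_+=h^b,\quad h^{-12}\le\mu,\quad L^\beta\ge\mu^{10},\quad g_+/g=L^{1-\beta}\ge\mu^{10}.
\end{align}
We measure functions in the Wiener algebra, uniformly over the time interval on which they are defined:
\begin{align*}
\|f\|=\sup_t\sum_{k\in\Z^3}|\hat f(t,k)| .
\end{align*}
This norm dominates the supremum norm and is submultiplicative. Let $x_*=(0,0,\pi/2)$, and let $C_0\ge1$ be the absolute constant fixed in \eqref{eq:C0} below.

\begin{definition}
A smooth odd function $\Theta$ on $\R\times\T^3$ is \emph{$\lambda$-admissible} if the following hold.
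\begin{enumerate}
\item[(A1)] Its space-time Fourier transform is supported in
\[
\{(\omega,k):\ |\omega|\le g\lambda^2,\ |k_1|\le\lambda^2,\ |k_2|\le\lambda,\ |k_3|\le\mu\}.
\]
\item[(A2)] $\|\partial_1\Theta\|\le\lambda g$, $\|\partial_2\Theta\|\le C_0g$, and $\|\partial_3\Theta\|\le h^3g$.
\item[(A3)] At the point $(0,x_*)$ we have $g/2\le\partial_2\Theta\le2g$ and $hg/2\le\partial_3M_1[\Theta]\le2hg$.
\end{enumerate}
\end{definition}

\begin{theorem}[\bf The amplification step]\label{thm:step}
For every integer $J\ge0$ there exists $\Lambda_J$ with the following property. If $\lambda\ge\Lambda_J$ and $\Theta$ is $\lambda$-admissible, then there is a function $w$ such that $\Theta+w$ is $\lambda_+$-admissible and
\begin{align}
\|w\|&\le\mu\lambda_+^{-\beta},\label{eq:step1}\\
\|w\|_{C^J((-\infty,-1/\lambda]\times\T^3)}&\le1/\lambda,\label{eq:step2}\\
\|\NN(\Theta+w)-\NN(\Theta)\|_{C^J((-\infty,0]\times\T^3)}&\le1/\lambda.\label{eq:step3}
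\end{align}
\end{theorem}

\begin{remark}
Admissibility does not depend on $J$, and it does not require $\Theta$ to solve an equation. This will allow us to let $J$ tend to infinity along the iteration.
\end{remark}

The proof has three parts. We first choose a wave that solves the leading part of the linearized equation. We then show that all other terms are smaller than its growth rate by a factor $h^3$, and remove them to high order by iteration. Finally we cut off in time and in frequency.

{\bf Notation.} We fix an integer $N=N(J)$ so large that
\begin{align}\label{eq:N}
h^N\le\lambda_+^{-3J-7}.
\end{align}
This is a condition on exponents only. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on the fixed parameters, on $N$, and on the number of derivatives being estimated, but not on $\lambda$ or $\Theta$. Throughout, $\lambda$ is large in terms of such constants. For $K\in\R^3$ and a multi-index $n$ we put $K^n=K_1^{n_1}K_2^{n_2}K_3^{n_3}$, and quotients of vectors are taken componentwise.

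\subsection{The scales and the principal wave}
We use formula \eqref{eq:symbol} for all $k\in\R^3$ with $D(k)\ne0$, and set $\hat M=0$ elsewhere. The values on $\{k_3=0\}$ play no role for odd functions. Since $D^{1/2}$ is comparable to $|k_3||k|+k_2^2$, we have
\begin{align}\label{eq:symbolbound}
|k_3\hat M_1(k)|\lesssim|k_2|,\qquad|\hat M(k)|\lesssim|k|^2D(k)^{-1/2}.
\end{align}
Thus $|\hat M(k)|\lesssim|k|^2$ on $\Z^3$, and $|\hat M(k)|\lesssim|k|$ if in addition $k_3\neq0$. For odd $f$ it follows that
\begin{align}\label{eq:oddbound}
\|M_1[f]\|\le\|\partial_3M_1[f]\|\lesssim\|\partial_2f\|,\qquad\|M[f]\|\lesssim\|\nabla f\|.
\end{align}
Set $f^\flat(x)=-f(x_1,x_2,-x_3)$ and $\Odd f=f+f^\flat$. Since $\hat M_1,\hat M_2$ are odd in $k_3$ and $\hat M_3$ is even in $k_3$,
\begin{align}\label{eq:reflect}
M[f^\flat]\cdot\nabla \tilde f^{\,\flat}=\big(M[f]\cdot\nabla\tilde f\big)^\flat .
\end{align}
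In particular $\NN$ maps odd functions to odd functions.

The new wave will have frequencies of size $K$, and its envelope will have frequencies of size $R$, where
\begin{align*}
m=\mu h^{-9},\qquad K=\Big(\frac{\alpha h^2\lambda_+^2}{m},\ h\lambda_+,\ m\Big),\qquad R=(\lambda^2\mu^2,\ \lambda\mu^2,\ \mu h^{-6}).
\end{align*}
Note that $\alpha K_2^2=mK_1$ and $mh^{-3}\le\mu^2$. The size of the symbol at the frequency $K$, the growth rate, the growth time, and the final amplitude are
\begin{align*}
V=\frac{(K_2,K_1,K_1)}{m},\qquad\sigma_0=\frac{gK_1}{m},\qquad\tau=\frac1{h\sigma_0},\qquad a=\frac{g_+}{K_2}=\frac{\lambda_+^{-\beta}}h .
\end{align*}
We also set $\delta=K_2/K_1$ and $H=R_2K_1+R_1K_2$.

\begin{lemma}[\bf Comparison of scales]\label{lem:scales}
We have $1\le R_3\le R_2\le R_1$, $K_3\le K_2\le K_1\le\lambda_+^2$, $a\le1$, and
\begin{align}
&\delta+K_3/K_2\lesssim\mu^{-8},\qquad R_i\lesssim h^3K_i,\qquad g\lambda^2\tau\lesssim\mu^{-2},\label{eq:scales1}\\
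&\lambda gK_2+gR_1+K_1^{2\gamma}+aH\lesssim h^3\sigma_0 .\label{eq:scales2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:basic},
\begin{align*}
\frac{\lambda}{K_2}=\frac1{hL}\le\mu^{-8},\qquad\frac{\lambda K_2}{K_1}=\frac m{\alpha hL}\lesssim\mu^{-8},\qquad\frac{a\lambda}g=\frac{1}{hL^\beta}\le\mu^{-9}.
\end{align*}
Multiplying the first two bounds gives $\lambda^2/K_1\lesssim\mu^{-16}$. Since $m\le\mu^2\le\lambda$, $R_3=h^3K_3$, and $g\lambda^2\tau=m\lambda^2/(hK_1)$, we obtain the orderings and \eqref{eq:scales1}. Next, $\sigma_0\ge\mu^{-2}gK_1$ and $H\lesssim\lambda\mu^2K_1$, so that
\begin{align*}
\lambda gK_2\lesssim\mu^{-6}\sigma_0,\qquad gR_1\lesssim\mu^{-12}\sigma_0,\qquad aH\lesssim\mu^{-5}\sigma_0 .
\end{align*}
Lastly, \eqref{eq:eps} yields
\begin{align*}
K_1^{2\gamma}/\sigma_0\le\mu^2K_1^{2\gamma_*-1}/g\le\mu^2\lambda^{b(4\gamma_*-2)-(1-\beta)}\le\mu^{-1}.
\end{align*}
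As $\mu^{-1}\le h^3$, this proves \eqref{eq:scales2}.
\end{proof}

Let $U=M[\Theta]$. By (A2) and \eqref{eq:oddbound},
\begin{align}\label{eq:U}
\|U_1\|+\|\partial_3U_1\|\lesssim g,\qquad\|U_2\|+\|U_3\|\lesssim\lambda g .
\end{align}
Denote by $G$, $v$, $\Sigma$ the values of $\partial_2\Theta$, $U_1$, $\partial_3U_1$ at $(0,x_*)$. We use the local coordinate $y=x-x_*$, and let
\begin{align*}
B=\{|y_i|\le1/R_i,\ i=1,2,3\},\qquad I=[-\tau,1/\sigma_0].
\end{align*}
The box $B$ is disjoint from its mirror image under $x_3\mapsto-x_3$. On $I\times B$ we define the phase by
\begin{align*}
s(t)=h_+^{1/2}-\frac{\Sigma K_1}m\,t,\qquad\zeta(t)=(K_1,K_2,ms(t)),\qquad\Phi=\zeta(t)\cdot y-vK_1t,
\end{align*}
so that
\begin{align}\label{eq:phase}
\partial_t\Phi=-K_1(v+\Sigma y_3).
\end{align}
The growth rate and the amplitude of the wave are
\begin{align*}
\sigma(t)=GV_2\frac{s}{1+s^2},\qquad E(t)=\exp\int_0^t\sigma(t')\,dt' .
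\end{align*}
By (A3) we have $h\sigma_0/2\le-s'\le2h\sigma_0$. Since $b<2$, it follows that $0\le s\le3$ on $I$, and hence $0\le\sigma\le\sigma_0$. On $[-\tau/2,-\tau/4]$ we have $s\ge1/8$, and so $\sigma\gtrsim\sigma_0$. Therefore $E$ is nondecreasing, and for an absolute constant $c>0$,
\begin{align}\label{eq:E}
E(0)=1,\qquad E\le e\ \text{ on }I,\qquad E\le e^{-c/h}\ \text{ on }[-\tau,-\tau/2].
\end{align}

For a smooth function $f$ on $I\times\T^3$ we write $f=O(Z)$ if
\begin{align*}
\|\partial_t^l\partial_x^nf\|\lesssim Z\sigma_0^lR^n\qquad\text{for all }l,n .
\end{align*}
We write $f=O_B(Z)$ if the same bounds hold in the supremum norm over $I\times B$. Clearly $O(Z)O(Z')=O(ZZ')$ and $\partial_iO(Z)=O(R_iZ)$. By Lemma~\ref{lem:packet}, if $f=O(Z)$ is supported in $B$ then $O_B(Z')f=O(ZZ')$. We have $s=O(1)$, $\sigma=O(\sigma_0)$ and $E=O(1)$. Finally, since $g\lambda^2\le\sigma_0$, Bernstein's inequality shows that $F=O(\|F\|)$ for every function $F$ with spectrum as in (A1).

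\begin{lemma}[\bf Freezing the background]\label{lem:freeze}
We have
\begin{align*}
\partial_2\Theta-G=O_B(h^3g),\qquad K_1(U_1-v-\Sigma y_3)=O_B(h^3\sigma_0).
\end{align*}
\end{lemma}
\begin{proof}
Let $F$ be either $\partial_2\Theta$ or $U_1$, so that $\|F\|\lesssim g$. Let $F^\circ(y_3)$ be its restriction to $t=y_1=y_2=0$. By (A1), derivatives of $F$ in $t,y_1,y_2,y_3$ cost at most constant multiples of
\begin{align*}
g\lambda^2\lesssim\mu^{-2}\tau^{-1}\le\mu^{-2}\sigma_0,\qquad\lambda^2=\mu^{-2}R_1,\qquad\lambda=\mu^{-2}R_2,\qquad\mu=h^6R_3 ,
\end{align*}
respectively. Since $|t|\le\tau$ on $I$, the mean value theorem gives $F-F^\circ=O_B(\mu^{-2}g)$, and we recall that $\mu^{-2}\le h^3/m$. In the same way $(\partial_2\Theta)^\circ-G=O_B(h^6g)$, which proves the first claim. By \eqref{eq:U} we have $\|\partial_3^nU_1\|\lesssim\mu^{n-1}g$ for $n\ge1$. Taylor's formula thus gives
\begin{align*}
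U_1^\circ-v-\Sigma y_3=O_B(\mu gR_3^{-2})=O_B(h^3g/m).
\end{align*}
The second claim follows since $\sigma_0=gK_1/m$.
\end{proof}

We next describe how multipliers act on a modulated wave. Let $P$ be one of the symbols $\hat M_i$, $k_3\hat M_1$, $|k|^{2\gamma}$, and let $Y_P$ be $V_i$, $K_2$, $K_1^{2\gamma}$, respectively. For an integer $0<|j|\le2^{N+1}$ we define the differential operator
\begin{align*}
P^{(j)}f=\sum_{|n|\le N}\frac1{n!}(\partial^nP)(j\zeta(t))\,(-i\nabla)^nf .
\end{align*}
We write $M^{(j)}=(M_1^{(j)},M_2^{(j)},M_3^{(j)})$ for the operators obtained from $\hat M$, and $A^{(j)}$ for the one obtained from $|k|^{2\gamma}$.

\begin{lemma}[\bf Expansion of the multipliers]\label{lem:expand}
Let $f=O(Z)$ be supported in $B$. Then $P(j\zeta)=O(Y_P)$ and
\begin{align}
&P^{(j)}f=P(j\zeta)f+O(h^3Y_PZ),\label{eq:exp1}\\
&\big\|P(-i\nabla)(fe^{ij\Phi})-e^{ij\Phi}P^{(j)}f\big\|\lesssim\lambda_+^4h^{3N}Z,\label{eq:exp2}\\
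&\zeta\cdot M^{(j)}f=O(HZ).\label{eq:exp3}
\end{align}
Moreover $\hat M(j\zeta)=\hat M(\zeta)$, and
\begin{align}\label{eq:exp4}
\frac{\hat M_1(\zeta)}{V_1}=\frac s{1+s^2}+O(h^3),\qquad\frac{\hat M_2(\zeta)}{V_2}=-\frac s{1+s^2}+O(h^3).
\end{align}
\end{lemma}
\begin{proof}
Substitute $k=(K_1z_1,K_2z_2,K_3z_3)$. Since $\alpha K_2^2=mK_1$, we find that $|k|^2=K_1^2r$ and $D=m^2K_1^2(z_3^2r+z_2^4)$, where $r=z_1^2+\delta^2z_2^2+\alpha^2\delta^4z_3^2$. Hence
\begin{align*}
\frac{\hat M(k)}{V}=\frac1{z_3^2r+z_2^4}\Big(z_2z_3r-\alpha\delta z_1z_2^2z_3,\ -z_1z_3r-\alpha\delta^3z_2^3z_3,\ z_2^2(z_1^2+\delta^2z_2^2)\Big).
\end{align*}
So in each case $P/Y_P$ is a smooth function of $(z,\delta)$ on $\{z_1z_2\ne0\}$, up to and including $\delta=0$. Evaluating at $z=(1,1,s)$ gives \eqref{eq:exp4}, and $\hat M(j\zeta)=\hat M(\zeta)$ holds because $\hat M$ is even and homogeneous of degree zero. We also obtain
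\begin{align*}
|(\partial^nP)(j\zeta+\eta)|\lesssim Y_PK^{-n}\quad\text{for }|\eta/K|\le1/2,\qquad(\partial^nP)(j\zeta)=O(Y_PK^{-n}).
\end{align*}
Together with $R_i\lesssim h^3K_i$, this proves \eqref{eq:exp1}.

Let $k\in\Z^3$ and $\eta=k-j\zeta$. The difference between $P(k)$ and its Taylor polynomial of degree $N$ at $j\zeta$ is bounded by $C\lambda_+^4|\eta/K|^{N+1}$. For $|\eta/K|\le1/2$ this follows from Taylor's theorem and $Y_P\le K_1^2\le\lambda_+^4$. For $|\eta/K|\ge1/2$ we bound the two terms separately, using $|P(k)|\lesssim|k|^2\lesssim K_1^2|\eta/K|^2$. Since $|\eta/K|\lesssim h^3|\eta/R|$, estimate \eqref{eq:exp2} follows from Lemma~\ref{lem:packet}.

Finally, $k\cdot\hat M(k)=0$ implies that $\zeta\cdot\hat M(j\zeta+\eta)=-j^{-1}\eta\cdot\hat M(j\zeta+\eta)$. Comparing Taylor polynomials in $\eta$, we get
\begin{align*}
\zeta\cdot M^{(j)}f=-\frac1j\sum_{|n|\le N-1}\frac1{n!}(\partial^n\hat M)(j\zeta)\cdot(-i\nabla)(-i\nabla)^nf=O\Big(Z\sum_iV_iR_i\Big).
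\end{align*}
As $\sum_iV_iR_i\lesssim H$, this is \eqref{eq:exp3}.
\end{proof}

\subsection{Correction to high order}
We have to make the residual
\begin{align*}
\RR(w)=\NN(\Theta+w)-\NN(\Theta)=\partial_tw+U\cdot\nabla w+M[w]\cdot\nabla\Theta+\kappa(-\Delta)^\gamma w+M[w]\cdot\nabla w
\end{align*}
small. A \emph{profile} is a sequence $\ff=(f_j)_{j\in\Z}$ of smooth functions on $I\times\T^3$, finitely many of them nonzero, such that $f_{-j}=\overline{f_j}$, the function $f_0$ is odd, and $f_j$ is supported in $B$ for $j\ne0$. All profiles below vanish for $|j|>2^{N+1}$. We write $\ff=O(Z)$ if every $f_j$ is $O(Z)$. A profile represents the odd function
\begin{align*}
\langle\ff\rangle=f_0+\Odd\sum_{j\ne0}f_je^{ij\Phi}.
\end{align*}
By \eqref{eq:phase} and \eqref{eq:U} we have $\partial_t\Phi=O_B(gK_1)$. Also $\sigma_0\le gK_1$ and $R_i\le K_i$. Hence Lemma~\ref{lem:packet} shows that
\begin{align}\label{eq:realize}
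\ff=O(Z)\quad\Longrightarrow\quad\|\partial_t^l\partial_x^n\langle\ff\rangle\|\lesssim Z(gK_1)^lK^n .
\end{align}

We look for the wave in the form $aE\langle\ff\rangle$. Define linear operators on profiles by
\begin{align*}
(\DD\ff)_j&=\partial_tf_j,\\
(\LL\ff)_j&=ij(\partial_t\Phi+U\cdot\zeta)f_j+U\cdot\nabla f_j+\sigma f_j+M^{(j)}f_j\cdot\nabla\Theta+\kappa A^{(j)}f_j
\end{align*}
for $j\ne0$, and
\begin{align*}
(\DD\ff)_0&=(\partial_t+\sigma)f_0,\\
(\LL\ff)_0&=U\cdot\nabla f_0+M[f_0]\cdot\nabla\Theta+\kappa(-\Delta)^\gamma f_0 .
\end{align*}
For two profiles $\ff,\tilde\ff$, and with the convention $M^{(0)}=M$, let
\begin{align*}
Q_{j,j'}=aE\,M^{(j)}f_j\cdot(ij'\zeta+\nabla)\tilde f_{j'} .
\end{align*}
This function is supported in $B$ unless $j=j'=0$. The bilinear operator $\QQ$ is given by
\begin{align*}
\QQ(\ff,\tilde\ff)_j=\sum_{j'}Q_{j-j',j'}\quad(j\ne0),\qquad\QQ(\ff,\tilde\ff)_0=Q_{0,0}+\Odd\sum_{j\ne0}Q_{j,-j}.
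\end{align*}
These operators produce profiles, by \eqref{eq:reflect} and because the symbols $\hat M$ and $|k|^{2\gamma}$ are real and even.

\begin{lemma}[\bf The profile equation]\label{lem:profile}
If $\ff=O(1)$ and $f_j=0$ for $|j|>2^N$, then
\begin{align*}
\big\|\RR(aE\langle\ff\rangle)-aE\big\langle\DD\ff+\LL\ff+\QQ(\ff,\ff)\big\rangle\big\|\lesssim\lambda_+^6h^{3N}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\langle\ff\rangle=f_0+W+W^\flat$ with $W=\sum_{j\ne0}f_je^{ij\Phi}$. Since $\Theta$ and $f_0$ are odd, \eqref{eq:reflect} shows that the linear part of $\RR$ commutes with $\flat$, and that
\begin{align*}
M[\langle\ff\rangle]\cdot\nabla\langle\ff\rangle=M[f_0]\cdot\nabla f_0+\Odd\Big(M[f_0]\cdot\nabla W+M[W]\cdot\nabla(f_0+W+W^\flat)\Big).
\end{align*}
In $\RR(aE\langle\ff\rangle)$ we now replace $M[W]$ by $\sum_{j\neq0} e^{ij\Phi}M^{(j)}f_j$, and $(-\Delta)^\gamma W$ by $\sum_{j\neq0} e^{ij\Phi}A^{(j)}f_j$. The product with $\nabla W^\flat$ then vanishes, because the supports are disjoint. Using $E'=\sigma E$ and collecting harmonics, we see that what remains is exactly $aE\langle\DD\ff+\LL\ff+\QQ(\ff,\ff)\rangle$. Each replacement creates an error bounded by \eqref{eq:exp2}, multiplied by at most one of $\nabla\Theta$ and $\nabla\langle\ff\rangle$. Both have norm $\lesssim\lambda_+^2$, by (A2) and \eqref{eq:realize}.
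\end{proof}

\begin{lemma}[\bf Smallness of the perturbative terms]\label{lem:small}
If $\ff=O(Z)$ and $\tilde\ff=O(\tilde Z)$, then
\begin{align*}
\LL\ff=O(h^3\sigma_0Z),\qquad\QQ(\ff,\tilde\ff)=O(h^3\sigma_0Z\tilde Z).
\end{align*}
\end{lemma}
\begin{proof}
We use \eqref{eq:scales2} throughout. For every $j$, estimate \eqref{eq:U} and $\lambda R_2=R_1$ give $U\cdot\nabla f_j=O(gR_1Z)$.

Let $j\ne0$. By \eqref{eq:phase}, \eqref{eq:U} and Lemma~\ref{lem:freeze},
\begin{align*}
\partial_t\Phi+U\cdot\zeta=K_1(U_1-v-\Sigma y_3)+U_2\zeta_2+U_3\zeta_3=O_B(h^3\sigma_0+\lambda gK_2).
\end{align*}
By \eqref{eq:exp1}, \eqref{eq:exp4}, Lemma~\ref{lem:freeze}, and $gV_2=\sigma_0$, the growth term cancels to leading order:
\begin{align*}
\sigma f_j+(M_2^{(j)}f_j)\,\partial_2\Theta=\big(\sigma+G\hat M_2(\zeta)\big)f_j+O(h^3\sigma_0Z)=O(h^3\sigma_0Z).
\end{align*}
For the remaining terms, (A2) and \eqref{eq:exp1} give
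\begin{align*}
(M_1^{(j)}f_j)\,\partial_1\Theta=O(\lambda gV_1Z),\qquad(M_3^{(j)}f_j)\,\partial_3\Theta=O(h^3gV_3Z),\qquad A^{(j)}f_j=O(K_1^{2\gamma}Z),
\end{align*}
where $V_1\le K_2$ and $gV_3=\sigma_0$.

For $j=0$, estimate \eqref{eq:oddbound} gives
\begin{align}\label{eq:mean}
M_1[f_0]=O(R_2Z),\qquad M_2[f_0]=O(R_1Z),\qquad M_3[f_0]=O(R_1Z).
\end{align}
Hence $M[f_0]\cdot\nabla\Theta=O(gR_1Z)$. Since $|k|^{2\gamma}\le R_1^{2\gamma}(1+|k|^2/R_1^2)$, we also have $(-\Delta)^\gamma f_0=O(R_1^{2\gamma}Z)$, and $R_1\le K_1$. This proves the bound on $\LL$.

For $\QQ$ it suffices to show that $Q_{j,j'}=O(aHZ\tilde Z)$. If $j\ne0$, this follows from \eqref{eq:exp3}, \eqref{eq:exp1}, and $\sum_iV_iR_i\lesssim H$. If $j=0$, it follows from \eqref{eq:mean}, since $ij'\zeta_i+\partial_i$ costs at most $CK_i$ and $K_3\le K_2$.
\end{proof}

Fix $\chi_0\in C_0^\infty((-1,1)^3)$ real and equal to $1$ near the origin, and let $\chi(y)=\chi_0(R_1y_1,R_2y_2,R_3y_3)$. Let $\ff^0$ be the profile with $f^0_{\pm1}=\pm\chi/2i$ and all other entries zero. Then $\langle\ff^0\rangle=\Odd(\chi\sin\Phi)$ and $\DD\ff^0=0$.

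\begin{lemma}[\bf Approximate solution]\label{lem:approx}
There is a profile $\ff=\ff^0+O(h^2)$ such that
\begin{align*}
\|\RR(aE\langle\ff\rangle)\|\lesssim\lambda_+^6h^{2N}\qquad\text{on }I .
\end{align*}
\end{lemma}
\begin{proof}
The operator $\DD$ has the right inverse
\begin{align*}
(\DD^{-1}\ff)_j=\int_{-\tau}^tf_j(t')\,dt'\quad(j\ne0),\qquad(\DD^{-1}\ff)_0=\int_{-\tau}^t\frac{E(t')}{E(t)}f_0(t')\,dt' .
\end{align*}
It preserves profiles. Since $E$ is nondecreasing and $|I|\le2\tau$, it maps $O(Z)$ to $O(\tau Z)$; the time derivatives are estimated from the differential equation, using $\sigma_0\tau\ge1$. For $0\le q<N$ define
\begin{align*}
\ff^{q+1}=\ff^0-\DD^{-1}\big(\LL\ff^q+\QQ(\ff^q,\ff^q)\big).
\end{align*}
The entries of $\ff^q$ vanish for $|j|>2^q$. Since $h^3\sigma_0\tau=h^2$, Lemma~\ref{lem:small} and induction give $\ff^q=\ff^0+O(h^2)$ and $\ff^q-\ff^{q-1}=O(h^{2q})$. For $\ff=\ff^N$ and $\mathbf e=\ff^N-\ff^{N-1}$ we thus have
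\begin{align*}
\DD\ff+\LL\ff+\QQ(\ff,\ff)=\LL\mathbf e+\QQ(\mathbf e,\ff^N)+\QQ(\ff^{N-1},\mathbf e)=O(h^{2N}\sigma_0).
\end{align*}
We conclude by \eqref{eq:realize}, Lemma~\ref{lem:profile}, and $\sigma_0\le\lambda_+^3$.
\end{proof}

\subsection{Truncation and the new background}
It remains to extend the wave to all times, to restore (A1), and to check that the result can serve as the next background.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $0\le\psi(t)\le1$ be smooth, supported in the interior of $I$, equal to $1$ on $[-\tau/2,0]$, and such that $|\psi^{(l)}|\lesssim\sigma_0^l$. With $\ff$ from Lemma~\ref{lem:approx}, set $\tilde w=\psi aE\langle\ff\rangle$ on $\R\times\T^3$. By \eqref{eq:realize},
\begin{align}\label{eq:wtilde}
\|\partial_t^l\partial_x^n\tilde w\|\lesssim a(gK_1)^lK^n .
\end{align}
Call a function \emph{negligible} if each of its derivatives has norm $\lesssim h^q$ for every $q$. By \eqref{eq:E}, $\tilde w$ is negligible on $\{t\le-\tau/2\}$.

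Fix an even function $\phi\in C_0^\infty((-1,1))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1/2,1/2]$. Let $w$ be obtained by applying to $\tilde w$ the space-time Fourier multiplier
\begin{align*}
\phi\Big(\frac{\omega}{g_+\lambda_+^2}\Big)\,\phi\Big(\frac{k_1}{\lambda_+^2}\Big)\,\phi\Big(\frac{k_2}{\lambda_+}\Big)\,\phi\Big(\frac{k_3}{\mu_+}\Big).
\end{align*}
Then $w$ is smooth and odd, and $\Theta+w$ satisfies (A1) for $\lambda_+$. The four ratios $gK_1/(g_+\lambda_+^2)$, $K_1/\lambda_+^2$, $K_2/\lambda_+$, $K_3/\mu_+$ are all $\lesssim h$. It follows from \eqref{eq:wtilde} that $w-\tilde w$ is negligible. In the spatial variables this is immediate from the definition of the norm. In time it follows from Taylor's formula, because the convolution kernel is a Schwartz function with integral one and vanishing higher moments.

In particular $\|w\|\lesssim a=\lambda_+^{-\beta}/h$, which gives \eqref{eq:step1}. By \eqref{eq:scales1} we have $\tau\le1/\lambda$, so $\tilde w=0$ for $t\le-1/\lambda$, and \eqref{eq:step2} follows.

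To prove \eqref{eq:step3}, let $F=\RR(w)$. The difference $F-\RR(\tilde w)$ is negligible, and so is $\RR(\tilde w)$ on $\{t\le-\tau/2\}$. On $[-\tau/2,0]$ Lemma~\ref{lem:approx} applies. Hence $|F|\lesssim\lambda_+^6h^{2N}$ for $t\le0$. On the other hand $\|F\|\lesssim\lambda_+^4$ on the whole time axis, and all frequencies of $F$ are at most $2\lambda_+^3$, so that $\|F\|_{C^{2J}}\lesssim\lambda_+^{6J+4}$. Interpolation on $(-\infty,0]\times\T^3$ and \eqref{eq:N} give
\begin{align*}
\|F\|_{C^J((-\infty,0]\times\T^3)}\lesssim\big(\lambda_+^6h^{2N}\lambda_+^{6J+4}\big)^{1/2}\le\lambda_+^{-2},
\end{align*}
and \eqref{eq:step3} follows for large $\lambda$.

We turn to (A2). Let $w^0=\psi aE\Odd(\chi\sin\Phi)$. By Lemma~\ref{lem:packet}, \eqref{eq:E}, and $R_2\le K_2$, we have $\|\partial_2w^0\|\le C_1aK_2=C_1g_+$, with $C_1$ depending only on $\chi_0$. We define
\begin{align}\label{eq:C0}
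C_0=C_1+1 .
\end{align}
Since $\ff-\ff^0=O(h^2)$ and $g\le\mu^{-10}g_+$, estimate \eqref{eq:realize} gives
\begin{align}\label{eq:rest}
\|\partial_2(\Theta+w-w^0)\|\lesssim h^2g_+ .
\end{align}
Thus $\|\partial_2(\Theta+w)\|\le C_0g_+$. By \eqref{eq:wtilde} and \eqref{eq:scales1},
\begin{align*}
\|\partial_1(\Theta+w)\|&\lesssim\lambda g+g_+K_1/K_2\lesssim h\lambda_+g_+,\\
\|\partial_3(\Theta+w)\|&\lesssim g+g_+K_3/K_2\lesssim\mu^{-8}g_+ .
\end{align*}
Since $h_+^3\ge h^6\ge\mu^{-1}$, this proves (A2) for $\lambda_+$.

Finally we check (A3). At $(0,x_*)$ we have $\Phi=0$ and $\psi=E=1$, and $\chi=1$ near this point. Hence $\partial_2w^0(0,x_*)=aK_2=g_+$. We next apply \eqref{eq:exp2} with the odd symbol $P=k_3\hat M_1$ and $j=\pm1$. The mirror image of the wave contributes only the error term at $x_*$, and the error term is $\lesssim1$ by \eqref{eq:N}. Up to this error, $\partial_3M_1[w^0](0,x_*)$ equals
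\begin{align*}
a\,\zeta_3(0)\hat M_1(\zeta(0))=g_+\Big(\frac{h_+}{1+h_+}+O(h^3)\Big),
\end{align*}
where we used \eqref{eq:exp4} and $s(0)^2=h_+$. The function $\Theta+w-w^0$ is odd, so by \eqref{eq:oddbound} and \eqref{eq:rest} it changes both values by at most $Ch^2g_+$. Altogether, at $(0,x_*)$,
\begin{align*}
|\partial_2(\Theta+w)-g_+|+|\partial_3M_1[\Theta+w]-h_+g_+|\lesssim h^2g_+ .
\end{align*}
Since $b<2$ we have $h^2/h_+\to0$ as $\lambda\to\infty$, and (A3) follows.
\end{proof}

\section{Finite time blow-up for the MG system}\label{sec:blowup}

We now consider \eqref{eq:MG} with zero initial datum.

\begin{theorem}[\bf Blow-up]\label{thm:blowup}
Let $\alpha>0$, $\kappa\ge0$, $0<\gamma<3/4$ and $T>0$, and let
\begin{align*}
0<\beta_1<\beta_2<\min\{1,3-4\gamma\}.
\end{align*}
There exist an odd source $S\in C^\infty([0,T]\times\T^3)$ and an odd solution $\theta\in C^\infty([0,T)\times\T^3)$ of \eqref{eq:MG}, with $\theta(0,\cdot)=0$, such that
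\begin{align*}
\sup_{0\le t<T}\|\theta(t)\|_{\CC^{\beta_1}}<\infty,\qquad\lim_{t\to T}\|\theta(t)\|_{\CC^{\beta_2}}=\infty,\qquad\lim_{t\to T}\|u(t)\|_{L^\infty}=\infty .
\end{align*}
If $\kappa>0$ and $\gamma>1/2$, then $\theta$ is the only smooth solution with zero vertical mean for this datum and this source. In particular, no such solution exists on $[0,T]$.
\end{theorem}

We fix $\beta\in(\beta_1,\beta_2)$, and choose the parameters of Section~\ref{sec:step} with the additional restriction $\varepsilon<\beta-\beta_1$. The iteration starts from a steady state.

\begin{lemma}[\bf The first background]\label{lem:first}
For all large $\lambda$ there is a $\lambda$-admissible function that does not depend on time.
\end{lemma}
\begin{proof}
Let $\ell_2=\lfloor\mu\rfloor$, $\ell_1=\lfloor\alpha h^{1/2}\ell_2^2\rfloor$, and
\begin{align*}
\Theta=\frac g{\ell_2}\sin(\ell_1x_1+\ell_2x_2)\sin x_3 .
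\end{align*}
Then (A1) holds. The three norms in (A2) equal $g\ell_1/\ell_2$, $g$, and $g/\ell_2$, so (A2) holds as well. At $x_*$ we have $\partial_2\Theta=g$. The symbol $k_3\hat M_1$ is even in $k_3$ and odd in $(k_1,k_2)$. Hence, with $\ell=(\ell_1,\ell_2,1)$,
\begin{align*}
\partial_3M_1[\Theta](x_*)=\frac g{\ell_2}\hat M_1(\ell)=g\,\frac{|\ell|^2-\alpha\ell_1\ell_2}{|\ell|^2+\alpha^2\ell_2^4}=hg\,(1+o(1))
\end{align*}
as $\lambda\to\infty$, since $\ell_1/\ell_2\to\infty$ and $h\to0$. This gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Take $\lambda_0\ge\Lambda_0$ so large that Lemma~\ref{lem:first} provides a $\lambda_0$-admissible function $\Theta_0$. Put $\lambda_n=\lambda_0^{b^n}$, and let $g_n,\mu_n,h_n$ be the associated quantities. Let $J_n$ be the largest integer $J\le n$ with $\Lambda_J\le\lambda_n$, so that $J_n\to\infty$. Applying Theorem~\ref{thm:step} with $\lambda=\lambda_n$ and $J=J_n$, we obtain inductively $\lambda_{n+1}$-admissible functions $\Theta_{n+1}=\Theta_n+w_n$. By (A1) and \eqref{eq:step1},
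\begin{align*}
\sup_t\|w_n(t)\|_{\CC^{\beta_1}}\le C\lambda_{n+1}^{\beta_1}\|w_n\|\le C\lambda_{n+1}^{\beta_1-\beta+\varepsilon}.
\end{align*}
Hence $\Theta_n$ converges, uniformly in time and in $\CC^{\beta_1}$, to a continuous odd function $\Theta_\infty$.

By \eqref{eq:step2}, the convergence holds in $C^J((-\infty,t_0]\times\T^3)$ for every $J$ and every $t_0<0$. So $\Theta_\infty$ is smooth for $t<0$, and $\NN(\Theta_n)\to\NN(\Theta_\infty)$ there. By \eqref{eq:step3}, the sequence $\NN(\Theta_n)$ is Cauchy in $C^J((-\infty,0]\times\T^3)$ for every $J$. Therefore $\NN(\Theta_\infty)$ extends smoothly to $t=0$.

We next show that $\Theta_\infty(0)$ is singular. Let $\Pi_n$ be the spatial multiplier with symbol $\phi(k_1/2\lambda_n^2)\phi(k_2/2\lambda_n)\phi(k_3/2\mu_n)$. Then $\Pi_n\Theta_n=\Theta_n$. By \eqref{eq:step1} and \eqref{eq:basic},
\begin{align*}
\|\Theta_\infty-\Theta_n\|\le C\mu_n\lambda_{n+1}^{-\beta}\le C\mu_n^{-9}\lambda_n^{-\beta}.
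\end{align*}
In view of \eqref{eq:oddbound}, both $\partial_2\Pi_n(\Theta_\infty-\Theta_n)$ and $\partial_3\Pi_nM_1[\Theta_\infty-\Theta_n]$ are thus bounded by $C\mu_n^{-9}g_n$. Now (A3) shows that, for large $n$,
\begin{align}\label{eq:lower}
\partial_2\Pi_n\Theta_\infty(0,x_*)\ge g_n/4,\qquad\partial_3\Pi_nM_1[\Theta_\infty](0,x_*)\ge h_ng_n/4 .
\end{align}
If $\Theta_\infty(0)$ belonged to $\CC^{\beta_2}$, the first quantity would be at most $C\lambda_n^{1-\beta_2}=o(g_n)$. If $M_1[\Theta_\infty(0)]$ were bounded, the second would be at most $C\mu_n$, which is $o(h_ng_n)$ since $g_n\ge\mu_n^3$. Both contradict \eqref{eq:lower}. As $t\to0$, the functions $\Theta_\infty(t)$ converge uniformly to $\Theta_\infty(0)$, and $M_1[\Theta_\infty(t)]$ converges to $M_1[\Theta_\infty(0)]$ in the sense of distributions. By lower semicontinuity of the norms,
\begin{align*}
\lim_{t\to0^-}\|\Theta_\infty(t)\|_{\CC^{\beta_2}}=\lim_{t\to0^-}\|M_1[\Theta_\infty(t)]\|_{L^\infty}=\infty .
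\end{align*}

Let $\psi_0(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge T/2$. Then
\begin{align*}
\theta(t,x)=\psi_0(t)\,\Theta_\infty(t-T,x),\qquad S=\NN(\theta)
\end{align*}
have the required properties.

Lastly, let $\kappa>0$ and $\gamma>1/2$, and let $\vartheta$ be the difference between $\theta$ and another smooth solution with zero vertical mean. Since $|\hat M(k)|\le C|k|$ for $k_3\ne0$, on compact subintervals of $[0,T)$ we have
\begin{align*}
\frac12\frac d{dt}\|\vartheta\|_{L^2}^2+\kappa\|\vartheta\|_{\dot H^\gamma}^2=-\int M[\vartheta]\cdot\vartheta\nabla\theta\,dx\le C\|\vartheta\|_{H^{1/2}}^2\le\kappa\|\vartheta\|_{\dot H^\gamma}^2+C\|\vartheta\|_{L^2}^2 .
\end{align*}
Gr\"onwall's inequality gives $\vartheta=0$.
\end{proof}

\begin{remark}
If one gives up the zero initial datum, the time dependent part of the source can be made as small as one likes. Given $J$, take $\lambda_0\ge\Lambda_J$ and replace $J_n$ by $\max\{J,J_n\}$. Then $\Theta_\infty(t-T)$ blows up at time $T$. For $\lambda_0\geq1/T$, its datum and its source differ by at most $C/\lambda_0$ in $C^J$ from the steady state $\Theta_0$ and its steady source $\NN(\Theta_0)$. The steady state depends on $\lambda_0$.
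\end{remark}

\section{A sharp regularity criterion for the MG system}\label{sec:criterion}

The following result shows that Theorem~\ref{thm:blowup}, with its H\"older bound, cannot hold for $3/4\le\gamma\le1$ when $\kappa>0$, and that for $1/2<\gamma<3/4$ it cannot hold with $\beta_1>3-4\gamma$. The borderline case $\beta=3-4\gamma$ is not covered by either theorem. The proof is a Littlewood--Paley argument in the spirit of Constantin and Wu \cite{CW}, with a weight adapted to the MG symbol.

\begin{theorem}[\bf The regularity criterion]\label{thm:criterion}
Let $\kappa>0$, $1/2<\gamma\le1$, and $\max\{0,3-4\gamma\}<\beta<1$. Let $\theta\in C^\infty([0,T)\times\T^3)$ be an odd solution of \eqref{eq:MG} with $S\in C^\infty([0,T]\times\T^3)$. If $\sup_{t<T}\|\theta(t)\|_{\CC^\beta}<\infty$, then $\theta\in C^\infty([0,T]\times\T^3)$.
\end{theorem}

In this section implicit constants may depend on the parameters, $T$, $S$, $\theta(0)$, and the assumed H\"older bound. We decompose dyadically in each variable. Let $\phi_1=\phi$, and $\phi_d(r)=\phi(r/d)-\phi(2r/d)$ for $d=2,4,8,\dots$. For a triple $\bd=(d_1,d_2,d_3)$ of powers of two, let $\Delta_\bd$ have symbol $\prod_i\phi_{d_i}(\xi_i)$, and put $\theta_\bd=\Delta_\bd\theta$. Since $\theta$ is odd, only triples with $d_3\ge2$ occur. Define
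\begin{align*}
|\bd|=\max_id_i,\qquad\rho(\bd)=|\bd|^{1/2}+d_2+d_3,\qquad\nu(\bd)=\frac{|\bd|}{\rho(\bd)},\qquad W(\bd)=|\bd|^{1/2}\nu(\bd).
\end{align*}
Then $1/3\le\nu(\bd)\le|\bd|^{1/2}$, and so $\nu(\bd)^2\le W(\bd)\le|\bd|$. The H\"older bound and Lemma~\ref{lem:blocks} give
\begin{align}\label{eq:blocks}
\|\theta_\bd\|_\infty\lesssim\rho(\bd)^{-\beta},\qquad\|M_1[\theta_\bd]\|_\infty\lesssim\nu(\bd)\|\theta_\bd\|_\infty,\qquad\|M[\theta_\bd]\|_\infty\lesssim\nu(\bd)^2\|\theta_\bd\|_\infty .
\end{align}

\begin{lemma}[\bf The trilinear estimate]\label{lem:tri}
Suppose that, at a given time, $W(\bd)\|\theta_\bd\|_\infty\le X$ for all $\bd$. Let $\Gamma=\Delta_\bk(M[\theta_\bp]\cdot\nabla\theta_\bq)$ and $Q=\max\{|\bp|,|\bq|\}$. Then
\begin{align*}
W(\bk)\|\Gamma\|_\infty\lesssim X|\bk|^{3/2}Q^{-\beta/2}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\Lambda=|\bk|$. We may assume $\Gamma\ne0$. Then each of $k_i,p_i,q_i$ is at most a constant times the sum of the other two. The same is therefore true of $|\bk|,|\bp|,|\bq|$, and of $\rho(\bk),\rho(\bp),\rho(\bq)$. Let $c>0$ be a small absolute constant.

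Suppose first that $\rho(\bq)\le c\Lambda^{1/2}$. Then $|\bq|\le c^2\Lambda$ and $\rho(\bq)\le c\rho(\bk)$. Hence $Q$ and $|\bp|$ are comparable to $\Lambda$, and $W(\bp)$ is comparable to $W(\bk)$. By \eqref{eq:blocks} and Bernstein's inequality,
\begin{align*}
W(\bk)\|\Gamma\|_\infty\lesssim X\big(\Lambda^{1/2}\rho(\bq)^2+\Lambda\rho(\bq)\big)\rho(\bq)^{-\beta}\lesssim X\Lambda^{(3-\beta)/2}.
\end{align*}

Suppose now that $\rho(\bq)>c\Lambda^{1/2}$. Then $Q\lesssim\Lambda+|\bq|\lesssim\rho(\bq)^2$, and so $\|\theta_\bq\|_\infty\lesssim Q^{-\beta/2}$. Writing $\Gamma=\Delta_\bk\operatorname{div}(\theta_\bq M[\theta_\bp])$, we obtain
\begin{align*}
W(\bk)\|\Gamma\|_\infty\lesssim W(\bk)\big(\Lambda\nu(\bp)+\rho(\bk)\nu(\bp)^2\big)\|\theta_\bp\|_\infty\|\theta_\bq\|_\infty .
\end{align*}
The second term obeys the desired bound, because $W(\bk)\rho(\bk)=\Lambda^{3/2}$ and $\nu(\bp)^2\|\theta_\bp\|_\infty\le X$. So does the first term if $|\bp|\ge c\Lambda$, because $W(\bk)\le\Lambda$ and $\nu(\bp)\|\theta_\bp\|_\infty\le X|\bp|^{-1/2}$. If $|\bp|<c\Lambda$, then $Q$ and $|\bq|$ are comparable to $\Lambda$, and
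\begin{align*}
W(\bk)\|\theta_\bq\|_\infty\lesssim X\frac{\rho(\bq)}{\rho(\bk)}\lesssim X\big(1+\rho(\bp)\Lambda^{-1/2}\big).
\end{align*}
Since $\|\theta_\bp\|_\infty\lesssim|\bp|^{-\beta/2}$, the first term is then at most a constant times
\begin{align*}
X\Lambda\big(\nu(\bp)+|\bp|\Lambda^{-1/2}\big)|\bp|^{-\beta/2}\lesssim X\Lambda|\bp|^{(1-\beta)/2}\lesssim X\Lambda^{(3-\beta)/2}.
\end{align*}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Define $\epsilon>0$ by $4\epsilon=2\gamma-(3-\beta)/2$. For $t<T$ the quantity
\begin{align*}
X(t)=\sup_{t'\le t}\,\sup_\bd\,|\bd|^\epsilon W(\bd)\|\theta_\bd(t')\|_\infty
\end{align*}
is finite. In Lemma~\ref{lem:tri} only pairs with $Q\gtrsim|\bk|$ contribute, and at most $C(1+j)^6$ pairs $(\bp,\bq)$ have $Q=2^j$. Summing over them, we get
\begin{align*}
W(\bk)\|\Delta_\bk(u\cdot\nabla\theta)(t')\|_\infty\lesssim X(t)|\bk|^{(3-\beta)/2+\epsilon}\qquad\text{for }t'\le t .
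\end{align*}
Duhamel's formula and the last estimate in Lemma~\ref{lem:blocks} then give, for $t'\le t$,
\begin{align*}
|\bk|^\epsilon W(\bk)\|\theta_\bk(t')\|_\infty\le C+C|\bk|^{-2\epsilon}X(t).
\end{align*}
For all but finitely many $\bk$ the last term is at most $X(t)/2$, and the remaining blocks are controlled by $\|\theta\|_\infty$. Hence $X$ is bounded on $[0,T)$. By \eqref{eq:blocks},
\begin{align*}
\|u(t)\|_\infty\lesssim X(t)\sum_\bd|\bd|^{-\epsilon}\lesssim1 .
\end{align*}

A second use of Duhamel's formula gives
\begin{align*}
\|\nabla\theta(t)\|_\infty\le C+C\int_0^t(t-t')^{-1/2\gamma}\|\nabla\theta(t')\|_\infty\,dt' .
\end{align*}
The kernel is integrable since $2\gamma>1$, so $\nabla\theta$ is bounded. For $s\ge2$ the standard product estimate and \eqref{eq:symbolbound} now yield
\begin{align*}
\|u\cdot\nabla\theta\|_{H^{s-\gamma}}\lesssim\|u\|_\infty\|\nabla\theta\|_{H^{s-\gamma}}+\|\nabla\theta\|_\infty\|u\|_{H^{s-\gamma}}\lesssim\|\theta\|_{\dot H^{s+1-\gamma}} .
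\end{align*}
Therefore
\begin{align*}
\frac12\frac d{dt}\|\theta\|_{\dot H^s}^2+\kappa\|\theta\|_{\dot H^{s+\gamma}}^2\le C_s\big(1+\|\theta\|_{\dot H^{s+1-\gamma}}\big)\|\theta\|_{\dot H^{s+\gamma}} .
\end{align*}
As $1-\gamma<\gamma$, interpolation and Gr\"onwall's inequality bound $\theta$ in every $H^s$ up to time $T$. The equation then bounds all time derivatives.
\end{proof}

\appendix
\section{Two estimates from Fourier analysis}

The first estimate concerns a modulated bump function. Its frequency $\xi$ need not be an integer vector.

\begin{lemma}[\bf Wave packets]\label{lem:packet}
Let $R_i\ge1$, let $f$ be smooth and supported in $B=\{|y_i|\le1/R_i\}$, and let $\xi\in\R^3$. Regard $F=fe^{i\xi\cdot y}$ as a function on $\T^3$. For every integer $q\ge0$,
\begin{align*}
\sum_{k\in\Z^3}\Big(1+\Big|\frac{k-\xi}R\Big|\Big)^q|\hat F(k)|\le C_q\max_{|n|\le q+4}R^{-n}\|\partial^nf\|_{L^\infty}.
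\end{align*}
\end{lemma}
\begin{proof}
Denote the maximum by $Z$. Integration by parts gives
\begin{align*}
|\hat F(k)|\le\frac{C_qZ}{R_1R_2R_3}\Big(1+\Big|\frac{k-\xi}R\Big|\Big)^{-q-4}.
\end{align*}
Since $R_i\ge1$, the sum of $(1+|(k-\xi)/R|)^{-4}$ over $\Z^3$ is at most $CR_1R_2R_3$.
\end{proof}

The second estimate uses the notation of Section~\ref{sec:criterion}.

\begin{lemma}[\bf Dyadic blocks]\label{lem:blocks}
Let $d_3\ge2$ and $f=\Delta_\bd f$, or more generally let $f$ have spectrum in the support of the symbol of $\Delta_\bd$. Then
\begin{align*}
\|M_1[f]\|_\infty\le C\nu(\bd)\|f\|_\infty,\qquad\|M[f]\|_\infty\le C\nu(\bd)^2\|f\|_\infty,
\end{align*}
and $\|e^{-t(-\Delta)^\gamma}f\|_\infty\le Ce^{-ct|\bd|^{2\gamma}}\|f\|_\infty$ for $t\ge0$.
\end{lemma}
\begin{proof}
Suppose that a symbol $P$ is supported in $\prod_i[-2d_i,2d_i]$ and satisfies $|\partial^nP|\le Y\bd^{-n}$ for $|n|\le4$. By rescaling and Poisson summation, its periodic kernel has $L^1$ norm at most $CY$. We apply this to each symbol, multiplied by a smooth cutoff equal to one on the spectrum of $f$. If $d_i\ge2$, the cutoff restricts to $d_i/8\le|\xi_i|\le2d_i$. If $d_i=1$, only $\xi_i=0$ occurs in the spectrum, and we set $\xi_i=0$ in the symbol before cutting off.

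On this region $|\xi|$ is comparable to $|\bd|$, which gives the semigroup bound. The polynomial $D$ is a positive combination of even monomials, so $|\xi^n\partial^nD|\le C_nD$. Moreover
\begin{align*}
D^{1/2}\ge c(|\xi_3||\xi|+\xi_2^2)\ge c\rho(\bd)^2 .
\end{align*}
Each monomial in the numerator of $\hat M_1$ is bounded by $C\rho(\bd)|\bd|D^{1/2}$, and each monomial in the numerators of $\hat M_2$ and $\hat M_3$ by $C|\bd|^2D^{1/2}$. Hence $|\xi^n\partial^n\hat M_1|\le C_n\nu(\bd)$ and $|\xi^n\partial^n\hat M|\le C_n\nu(\bd)^2$, as required.
\end{proof}

\end{document}
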